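\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cG{{\mathcal G}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\F{\mathbb{F}}

\begin{document}

\title[Summands of Subgroups of Finite Fields]{Short Proofs of Bounds on the Summands of Subgroups of Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a proper multiplicative subgroup $\cG$ of $\F_q$ is the sum of two sets with at least two elements each. Shparlinski has shown that both sets are of size $O(q^{1/2})$ if $\#\cG\ge q^{3/4+\varepsilon}$, and of size $(\#\cG)^{1/2+o(1)}$ if $q$ is prime. We give short proofs of both results. The first follows from a fourth moment taken over $\cG$ itself, which needs no condition on $\#\cG$ and also applies to primitive roots in odd characteristic. The second, in the exact form due to Kalmynin, follows from two Taylor coefficients of the Hanson--Petridis polynomial and one summation.
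\end{abstract}

\maketitle

\section{Introduction}

Let $\F_q$ denote the field with $q$ elements. By a \emph{nontrivial decomposition} of a set $\cS\subseteq\F_q$ we mean a representation
$$
\cS=\cA+\cB=\{a+b~:~a\in\cA,\ b\in\cB\},\qquad \#\cA,\ \#\cB\ge2.
$$
The study of such representations was begun by S\'ark\"ozy~\cite{Sark} for quadratic residues and by Dartyge and S\'ark\"ozy~\cite{DaSa} for primitive roots.

The paper of Shparlinski~\cite{Shp} has two main results, Theorems~7 and~8 of its arXiv version. The first is the bound
\begin{equation}
\label{eq:large}
\max\{\#\cA,\#\cB\}\ll_\varepsilon q^{1/2}
\end{equation}
for nontrivial decompositions of a subgroup $\cG\subseteq\F_q^*$ with $\#\cG\ge q^{3/4+\varepsilon}$, and of the set $\cR$ of primitive roots. The second is that for prime $q$ and a subgroup $\cG$ of any size,
\begin{equation}
\label{eq:small}
\#\cA,\ \#\cB=(\#\cG)^{1/2+o(1)}\qquad\text{as }\#\cG\to\infty.
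\end{equation}
It is implicit in~\cite{Shp} that $\cG\ne\F_q^*$, and that $q$ is odd in the case of $\cR$. We assume the same; see Section~\ref{sec:comments}.

In~\cite{Shp}, the bound~\eqref{eq:large} is obtained by showing that the smaller summand is at least of logarithmic size, then that it has at least $q^\varepsilon$ elements, and finally by applying Karatsuba's bound on double character sums. A fourth moment over the whole field has been used by Shkredov~\cite{Shkr} for quadratic residues (see also~\cite{ChXi}) and by Wu and She~\cite{WuShe} for primitive roots; the latter argument appeals to~\cite{Shp} to exclude small summands. Here we take the fourth moment over \emph{the decomposed set itself}. As soon as the summands have three elements, the diagonal terms are absorbed by the inequality $\#\cS\le\#\cA\#\cB$. So the preliminary lower bounds are not needed, and neither is the condition on $\#\cG$. The only deep input is the Weil bound for polynomials with at most five distinct roots.

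The proof of~\eqref{eq:small} in~\cite{Shp} combines~\eqref{eq:large} with a sum-product estimate and a bound on intersections of shifted subgroups. Much more is now known. Hanson and Petridis~\cite{HaPe} have proved that $\#\cA\#\cB=\#\cG$, Kalmynin~\cite{Kal} that $\#\cA=\#\cB$, and Rudnev and Tyrrell~\cite{RuTy}, building on this, that $\#\cG=4$. The shortest route to~\eqref{eq:small} that we know of is the proof of Kalmynin's theorem by Cochrane, Yip and Yoo~\cite{CYY}. They turn a relation of Kalmynin into a differential identity between two polynomials, express its coefficients through Newton's identities, and distinguish two cases by parity. We start from the same relation and replace these three steps by summing it and squaring the result. For~\eqref{eq:small}, therefore, we offer a shorter form of the method of~\cite{HaPe,Kal} and not a new method. The complete proof consists of Lemma~\ref{lem:HP} and Theorem~\ref{thm:prime}, and it quotes no outside result.

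Below, the constants implied by $\ll$ and $\gg$ are absolute, and $\varphi$, $\tau$ and $\mu$ are the Euler, divisor and M\"obius functions. We always write
$$
\alpha=\#\cA\qquad\text{and}\qquad\beta=\#\cB.
$$

\section{Character Sums over Subgroups and Primitive Roots}

We put $\chi(0)=0$ for every multiplicative character $\chi$, including the principal one. The Weil bound states that
\begin{equation}
\label{eq:Weil}
\left|\sum_{x\in\F_q}\prod_{i=1}^m\chi_i(x+c_i)\right|\le(m-1)q^{1/2}
\end{equation}
for distinct $c_1,\ldots,c_m\in\F_q$ and characters $\chi_1,\ldots,\chi_m$ that are not all principal. This is~\cite[Theorem~5.41]{LN}, with each $\chi_i$ written as a positive power of one character of order $q-1$.

In this section $\cT$ is either a subgroup of $\F_q^*$, possibly $\F_q^*$ itself, or the set $\cR$. We put $W(\cT)=1$ for subgroups and $W(\cR)=\tau(q-1)$.

\begin{lem}
\label{lem:Weil}
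If $c_1,\ldots,c_m\in\F_q$ are distinct, $c_1\ne0$ and $\chi_1$ is non-principal, then
$$
\left|\sum_{x\in\cT}\prod_{i=1}^m\chi_i(x+c_i)\right|\le mW(\cT)q^{1/2}.
$$
\end{lem}

\begin{proof}
The indicator function of a subgroup is the average of the characters $\psi$ that are trivial on it. A factor $\psi(x)$ adds at most one shift and does not change the character attached to $c_1$, so~\eqref{eq:Weil} applies. The indicator function of $\cR$ is the sum over $d\mid q-1$ of $\mu(d)$ times that of the subgroup of $d$th powers.
\end{proof}

\begin{lem}
\label{lem:moment}
For any set $\cB\subseteq\F_q$ and any non-principal character $\chi$,
$$
\sum_{x\in\cT}\left|\sum_{b\in\cB}\chi(x+b)\right|^4
\le(3\beta^2-2\beta)\#\cT+4\beta^4W(\cT)q^{1/2}.
$$
\end{lem}

\begin{proof}
Expand the fourth power into the products
$$
\chi(x+b_1)\chi(x+b_2)\overline\chi(x+b_3)\overline\chi(x+b_4).
$$
There are $\beta+3\beta(\beta-1)$ quadruples $(b_1,b_2,b_3,b_4)$ in which every value occurs an even number of times, and each contributes at most $\#\cT$. In any other quadruple at least two values occur an odd number of times. One of them is nonzero, and the character attached to it is $\chi$ or $\overline\chi$. Hence Lemma~\ref{lem:Weil} applies with $m\le4$.
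\end{proof}

\section{An Auxiliary Polynomial}

The polynomial $F$ below and the equality $\alpha\beta=t$ are due to Hanson and Petridis~\cite{HaPe}. The identity~\eqref{eq:X} is Relation~X of Kalmynin~\cite{Kal}, which we read off from a Taylor expansion as in~\cite{CYY}. One expansion proves both statements.

\begin{lem}
\label{lem:HP}
Let $p$ be prime, let $\cA,\cB\subseteq\F_p$, and let $t<p/2$ be an integer with $2\le\alpha\le t\le\alpha\beta$. Suppose that $(b-a)^t$ takes the same value $\vartheta\ne0$ for all $a\in\cA$ and $b\in\cB$. Then $\alpha\beta=t$, and for every $b\in\cB$,
\begin{equation}
\label{eq:X}
(t-1)\sum_{a\in\cA}\frac1{b-a}=\alpha(\alpha+1)\sum_{c\in\cB\setminus\{b\}}\frac1{b-c}.
\end{equation}
\end{lem}

\begin{proof}
Put
$$
f(X)=\prod_{a\in\cA}(X-a),\qquad s_j(X)=\sum_{a\in\cA}\frac{(X-a)^j}{f'(a)}\quad(j\in\mathbb Z).
$$
Partial fractions give $s_{-1}=1/f$, and differentiation gives $s_{-2}=f'/f^2$. Expanding $s_{-1}=1/f$ in powers of $1/X$, we see that $\sum_{a}a^i/f'(a)=0$ for $0\le i\le\alpha-2$. By the binomial theorem, $s_j=0$ for $0\le j\le\alpha-2$, and $\deg s_j\le j-\alpha+1$ for $j\ge\alpha-1$. In particular $s_{\alpha-1}$ is a constant.

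Let $N=t+\alpha-1<p$ and $F=s_N-\vartheta s_{\alpha-1}$, so that $\deg F\le t$. For $b\in\cB$ we have $s_{t+j}(b)=\vartheta s_j(b)$ for all $j$. Therefore
\begin{equation}
\label{eq:Taylor}
\begin{split}
F(b+Z)&=\vartheta\sum_{i=1}^N\binom Ni s_{\alpha-1-i}(b)Z^i\\
&=\frac{\vartheta}{f(b)}\binom N\alpha Z^\alpha
\left(1+\frac{t-1}{\alpha+1}\cdot\frac{f'(b)}{f(b)}Z+\cdots\right).
\end{split}
\end{equation}
As $N<p$, the coefficient of $Z^\alpha$ is nonzero. Thus $F\ne0$, and each $b\in\cB$ is a root of multiplicity $\alpha$. Since $\deg F\le t\le\alpha\beta$, it follows that $\alpha\beta=t$ and that $F$ is a constant multiple of $\prod_{c\in\cB}(X-c)^\alpha$. So the last factor in~\eqref{eq:Taylor} equals
$$
\prod_{c\in\cB\setminus\{b\}}\left(1+\frac Z{b-c}\right)^\alpha,
$$
and comparing the coefficients of $Z$ gives~\eqref{eq:X}.
\end{proof}

\section{Decompositions in Arbitrary Finite Fields}

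We now prove~\eqref{eq:large}, with no restriction on the order of the subgroup.

\begin{thm}
\label{thm:general}
Every nontrivial decomposition $\cG=\cA+\cB$ of a proper subgroup $\cG$ of $\F_q^*$ satisfies
$$
\max\{\#\cA,\#\cB\}\le18q^{1/2}.
$$
For odd $q$, every nontrivial decomposition $\cR=\cA+\cB$ satisfies
$$
\max\{\#\cA,\#\cB\}\ll q^{1/2}.
$$
\end{thm}

\begin{proof}
Let $\cS=\cA+\cB$ be $\cG$ or $\cR$. Some non-principal character $\chi$ takes a constant value $\vartheta=\pm1$ on $\cS$: a character trivial on $\cG$ in the first case, and the quadratic character in the second. By symmetry it suffices to bound $\alpha$. After shifting the summands in opposite directions we have $0\in\cB$, and so $\cA\subseteq\cS$.

For $x\in\cA$ the inner sum in Lemma~\ref{lem:moment} has absolute value $\beta$. Hence, both for $\cT=\cS$ and for $\cT=\F_q^*$,
\begin{equation}
\label{eq:key}
\alpha\le\frac{3\beta-2}{\beta^3}\,\#\cT+4W(\cT)q^{1/2}.
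\end{equation}
Taking $\cT=\cS$ and using $\#\cS\le\alpha\beta$, we obtain
$$
\left(1-\frac1\beta\right)\left(1-\frac2\beta\right)\alpha\le4W(\cS)q^{1/2}.
$$
For $\beta\ge3$ this gives
\begin{equation}
\label{eq:18}
\alpha\le18W(\cS)q^{1/2}.
\end{equation}

For $\cB=\{0,b\}$ we use a familiar device, see~\cite{Sark,WuShe}. If $x\in\cS$, then $x+b$ or $x-b$ lies in $\cS$, so
$$
\sum_{x\in\cS}\ \prod_{c\in\{b,-b\}}\bigl(\vartheta-\chi(x+c)\bigr)=0,
$$
where the product has just one factor if $q$ is even. Expanding the product and applying Lemma~\ref{lem:Weil}, we get $\alpha\le\#\cS\le4W(\cS)q^{1/2}$. Thus~\eqref{eq:18} always holds, which settles the case of subgroups.

For $\cS=\cR$, the bound~\eqref{eq:18} and the standard estimates $\varphi(k)=k^{1+o(1)}$ and $\tau(k)=k^{o(1)}$ give $\beta\ge\varphi(q-1)/\alpha\gg q^{1/4}$. Now~\eqref{eq:key} with $\cT=\F_q^*$ yields $\alpha\le3q/\beta^2+4q^{1/2}\ll q^{1/2}$.
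\end{proof}

Since $\alpha\beta\ge\#\cS$, in both cases we also have $\min\{\#\cA,\#\cB\}\gg q^{-1/2}\#\cS$.

\section{Decompositions in Prime Fields}

Next we prove~\eqref{eq:small} in the exact form of~\cite[Theorem~2]{Kal}. The use of the first nonvanishing power sum is Kalmynin's idea. The symmetrised sum below appears in~\cite{RuTy}, where $\alpha=\beta$ is taken as known and the sum serves to find the parity of $n$. We observe that it proves $\alpha=\beta$ directly.

\begin{thm}
\label{thm:prime}
Let $p$ be prime. Every nontrivial decomposition $\cG=\cA+\cB$ of a proper subgroup $\cG$ of $\F_p^*$ satisfies
$$
\#\cA=\#\cB=(\#\cG)^{1/2}.
$$
\end{thm}

\begin{proof}
Let $t=\#\cG$, so that $t<p/2$ and $2\le\alpha,\beta\le t\le\alpha\beta$. Replace $\cA$ by $-\cA$, so that $\cG=\cB-\cA$, and translate both sets by the same element to make $\sum_{a\in\cA}a=0$. As $(b-a)^t=1$ and $(a-b)^t=(-1)^t$, Lemma~\ref{lem:HP} applies both to $(\cA,\cB)$ and to $(\cB,\cA)$. In particular $\alpha\beta=t$, so the differences $b-a$ run through $\cG$ exactly once.

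Let $n$ be the least positive integer for which
$$
u=\frac1\alpha\sum_{a\in\cA}a^n\qquad\text{and}\qquad v=\frac1\beta\sum_{b\in\cB}b^n
$$
are not both zero. The Vandermonde matrix of the nonzero elements of $\cA$ is invertible, so $n\le\alpha<t$. By the minimality of $n$, a monomial $x^iy^{n-i}$ with $0<i<n$ sums to zero over each of $\cA\times\cB$, $\cA\times\cA$ and $\cB\times\cB$. Hence
$$
0=\sum_{g\in\cG}g^n=\sum_{a\in\cA}\sum_{b\in\cB}(b-a)^n=t\bigl(v+(-1)^nu\bigr).
$$
Thus $u^2=v^2\ne0$, and $n\ge2$ by our choice of the translation.

Multiply~\eqref{eq:X} by $2b^{n+1}$, multiply its counterpart at $a\in\cA$ by $2a^{n+1}$, and add all these $\alpha+\beta$ equations. In terms of the polynomial
$$
h(x,y)=\frac{x^{n+1}-y^{n+1}}{x-y}=x^n+x^{n-1}y+\cdots+y^n,
$$
and with sums over ordered pairs, the result is
$$
2(t-1)\sum_{\substack{a\in\cA\\ b\in\cB}}h(a,b)
=\alpha(\alpha+1)\sum_{\substack{b,c\in\cB\\ b\ne c}}h(b,c)
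+\beta(\beta+1)\sum_{\substack{a,c\in\cA\\ a\ne c}}h(a,c).
$$
Since $h(x,x)=(n+1)x^n$, the three sums are equal to $t(u+v)$, $\beta(2\beta-n-1)v$ and $\alpha(2\alpha-n-1)u$, respectively. Dividing by $t=\alpha\beta$ and collecting terms, we obtain
$$
\bigl((n+1)(\alpha+1)-2(\beta+1)\bigr)v=-\bigl((n+1)(\beta+1)-2(\alpha+1)\bigr)u.
$$
Squaring and cancelling $u^2=v^2$ gives
$$
(n-1)(n+3)(\alpha+\beta+2)(\alpha-\beta)\equiv0\pmod p.
$$
As $2\le n<t$ and $\alpha+\beta\le\alpha\beta=t$, the first three factors lie between $1$ and $t+2\le2t<p$. Therefore $\alpha\equiv\beta\pmod p$, and so $\alpha=\beta=t^{1/2}$.
\end{proof}

\section{Comments}
\label{sec:comments}

The subgroup has to be proper in both theorems, because
$$
\F_p^*=\{1,\ldots,p-2\}+\{0,1\},\qquad p\ge5.
$$
Viewed inside $\F_{p^2}$, the same example shows that the subgroup bound of Theorem~\ref{thm:general} is sharp up to the constant, and that Theorem~\ref{thm:prime} does not extend to all finite fields.

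For primitive roots, the proof in~\cite{Shp} multiplies by a quadratic non-residue and so, like ours, requires odd $q$. We claim nothing about $\cR$ for even $q$. If $q$ is even and $q-1$ is prime, then
$$
\cR=\F_q\setminus\{0,1\}=\cR+\{0,1\}.
$$
Hence~\eqref{eq:large} for $\cR$ in characteristic two would imply that there are only finitely many Mersenne primes.

\end{document}
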